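\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{lem}{Lemma}

\newcommand{\F}{\mathcal F}
\newcommand{\M}{\mathcal M}
\newcommand{\N}{\mathcal N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\m}{\mathfrak m}
\newcommand{\HH}{\bar H}
\newcommand{\xto}{\xrightarrow}
\DeclareMathOperator{\Ho}{Ho}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}

\title{Triangulated categories without models: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Muro, Schwede and Strickland triangulated the category of finitely generated
free modules over $\Z/4$ and similar rings, and showed that it has no nonzero
exact functors to or from topological triangulated categories. We give simpler
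proofs of both statements. The triangulation is defined by the equation
$\sigma^3=1$ for the Bockstein $\sigma$, and its axioms follow from one
extension lemma. The absence of models follows from a short argument in the
category of arrows, which uses neither spectra nor the Hopf map.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $(R,\m)$ is a commutative local ring with $\m=(2)\neq0$ and
$\m^2=0$, for example $\Z/4$. We write $k=R/\m$, and $\F(R)$ for the category
of finitely generated free $R$-modules. A triangulated category is
\emph{algebraic} if it is exact equivalent to the stable category of a
Frobenius category. It is \emph{topological} if it is exact equivalent to a
full triangulated subcategory of the homotopy category of a stable model
category. We prove the two theorems of Muro, Schwede and Strickland \cite{MSS}.

\begin{main}\label{A}
The category $\F(R)$ has a unique triangulation with identity translation
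functor in which $R\xto{2}R\xto{2}R\xto{2}R$ is exact.
\end{main}

\begin{main}\label{B}
Every exact functor, in either direction, between $\F(R)$ and a topological or
algebraic triangulated category sends all objects to zero.
\end{main}

\subsection*{Previous proofs}
Muro \cite{Mu07} first triangulated $\F(\Z/4)$, using Heller's theory
\cite{Hel}, and excluded models by a computation in Mac Lane cohomology.
The simplest earlier proof of Theorems \ref{A} and \ref{B} that I know is the
one in \cite{MSS}.

There the exact triangles are defined by a normal form. Squares are completed
to morphisms of triangles by cases on the source and the target, using
self-injectivity of $R$. The completion is then corrected, and its mapping cone
is brought back to normal form. For Theorem \ref{B}, the relations
$2\cdot 1_{S/2}=i\eta q$ and $2\eta=0$ for the Moore spectrum and the Hopf map
are transported to all stable model categories by the universal property of
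spectra \cite{SS}. An orthogonality theorem for ``hopfian'' and ``exotic''
objects finishes the proof.

The construction was extended to $n$-angulated categories in \cite{BJT}, and
was revisited in \cite{Lin,Mu20}. General obstruction-theoretic criteria for a
given pretriangulation to satisfy the octahedral axiom appeared recently in
\cite{HL,DM}. None of these results is used here.

\subsection*{What is new}
The statements are those of \cite{MSS}. The proofs differ as follows.

\begin{enumerate}
\item We \emph{define} the exact triangles by $\sigma^3=1$. This description is
stated in \cite[Remark 7]{MSS}, with the proof of one direction omitted. The
authors ask there for a proof of Theorem \ref{A} based on it, and Section
\ref{sec:A} gives one. The point is that a morphism of exact triangles which is
injective on mod $2$ cohomology \emph{automatically} has an exact mapping cone.
So we never put the target or the cone in normal form, never correct a
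completion, and need no duality.

\item In Section \ref{sec:B} the obstruction to a model is a map $r$ with
$ir=2$ and $ri=0$, where $i$ is the map to the cone of $2$. If $i=2$, this says
$2=0$, so no orthogonality theorem is needed. Our condition is the hopfian
condition of \cite{MSS} without the requirement $2\eta=0$ (put $r=\eta q$). We
show that it holds for a formal reason. This removes spectra, their universal
property, and all knowledge of homotopy groups of spheres from the proof.
\end{enumerate}

\subsection*{Conventions}
A \emph{triangle} in $\F(R)$ is a $\Z/3$-graded complex
\[
T=(T^0\xto{d}T^1\xto{d}T^2\xto{d}T^0),\qquad d^2=0.
\]
Chain maps, homotopies, the shift $T[1]$ (with differential $-d$) and mapping
cones are defined as for ordinary complexes. As usual, homotopic maps have
isomorphic cones. A \emph{square} from $S$ to $T$ is a pair of maps
$\alpha\colon S^0\to T^0$ and $\beta\colon S^1\to T^1$ with $d\alpha=\beta d$.

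Like \cite{MSS}, we use Neeman's form of the axioms, which is equivalent to
Verdier's (\cite[Theorem 1.8]{Ne91}, \cite[Proposition 1.4.6]{Ne01}). For the
identity translation functor they read:
\begin{itemize}
\item[(T1)] Exact triangles are closed under isomorphism,
$A\xto{1}A\to0\to A$ is exact, and every map is the first map of an exact
triangle.
\item[(T2)] $T$ is exact if and only if $T[1]$ is exact.
\item[(T3)] Every square between exact triangles extends to a chain map whose
mapping cone is exact.
\end{itemize}
We use three basic facts about any triangulated category
\cite[\S\S1.1--1.2]{Ne01}: $\Hom(A,-)$ takes exact triangles to exact
sequences; an exact triangle is determined up to isomorphism by its first map;
and finite direct sums of exact triangles are exact.

\section{Proof of Theorem \ref{A}}\label{sec:A}

An element of a free $R$-module is killed by $2$ if and only if it is divisible
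by $2$. So every triangle $T$ gives a short exact sequence of complexes
\begin{equation}\label{ses}
0\to T/2T\xto{\,2\,}T\to T/2T\to0 .
\end{equation}
Put
\[
\HH(T)=H^*(T/2T)=\{a\in T: da\in 2T\}\big/(2T+dT).
\]
The connecting map of \eqref{ses} is the Bockstein
$\sigma\colon\HH^j(T)\to\HH^{j+1}(T)$. It is natural in $T$ and is given by
\[
\sigma[a]=[b]\quad\text{whenever}\quad da=2b .
\]

\medskip
\noindent\textbf{Definition.} A triangle $T$ is \emph{distinguished} if
$\sigma^3=1$ on $\HH(T)$.
\medskip

Distinguished triangles are closed under isomorphisms and finite direct sums.
They satisfy (T2), because $-\sigma=\sigma$. They are acyclic complexes, by the
long exact sequence of \eqref{ses}, because $\sigma$ is bijective.

Call a triangle \emph{standard} if it is a finite direct sum of copies of
\begin{align*}
D_0&=(R\xto{1}R\to0\to R), & D_1&=(0\to R\xto{1}R\to0),\\
D_2&=(R\to0\to R\xto{1}R), & E&=(R\xto{2}R\xto{2}R\xto{2}R).
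\end{align*}
Standard triangles are distinguished: the $D_j$ are contractible, and $\sigma$
permutes the three generators of $\HH(E)$ cyclically.

Every nonzero element of $R$ is a unit or twice a unit. Hence row and column
operations make any matrix over $R$ diagonal, with entries in $\{1,2,0\}$. In
other words, every map in $\F(R)$ is isomorphic to the first map of a standard
triangle. This proves (T1).

\begin{lem}\label{ext}
Every square $(\alpha,\beta)$ from a standard triangle $S$ to a distinguished
triangle $T$ extends to a chain map $\varphi=(\alpha,\beta,\gamma)$ whose cone
is distinguished.
\end{lem}

\begin{proof}
Write $S=D\oplus E^{\oplus n}$, where $D$ is a sum of copies of the $D_j$.
The rule $[x]\mapsto[\alpha x]$ defines a linear map
$k^n=\HH^0(E^{\oplus n})\to\HH^0(T)$. Extend a basis of its kernel to a basis
of $k^n$, lift this to a basis of $R^n$, and use the lifted basis in all three
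degrees. This splits $E^{\oplus n}$ as $E'\oplus E''$, both sums of copies of
$E$, so that the linear map is zero on $\HH^0(E')$ and injective on
$\HH^0(E'')$.

We define $\gamma$ on one summand $D_j$ or $E$ at a time. Write $a=\alpha(1)$,
$b=\beta(1)$ and $c=\gamma(1)$ for the images of its generators, where these
exist. On $D_0$ there is nothing to define. On $D_1$ take $c=db$. On $D_2$ we
have $da=0$, and as $T$ is acyclic we can take $c$ with $dc=a$.
On a copy of $E$ we are given $da=2b$, and we need $db=2c$ and $dc=2a$.

\begin{itemize}
\item In $E'$ we have $[a]=0$, say $a=dw+2u$. Then $2b=da=2du$, so $b=du+2v$
for some $v$. Take $c=dv+2w$. These three formulas say that $\varphi=dh+hd$ on
this summand, where $h$ sends the generators in degrees $0,1,2$ to $w,u,v$.
So $\varphi$ is a null-homotopic chain map there.

\item In $E''$, choose $c'$ with $db=2c'$, which is possible as $2db=d^2a=0$.
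Then $\sigma[c']=\sigma^3[a]=[a]$, so $dc'=2(a+dw)$ for some $w$. Take
$c=c'-2w$.
\end{itemize}

The resulting chain map $\varphi$ is null-homotopic on $E'$ and on the
contractible complex $D$. Hence, with $\psi=\varphi|_{E''}$,
\[
\cone(\varphi)\cong(D\oplus E')[1]\oplus\cone(\psi).
\]
The first summand is distinguished. The map $\HH(\psi)$ is injective in degree
$0$, hence in all degrees, since it commutes with the bijections $\sigma$. By
the long exact sequence of the cone of $\psi$ mod $2$, the map
$\HH(T)\to\HH(\cone(\psi))$ is surjective. It commutes with $\sigma$, so the
equation $\sigma^3=1$ passes from $T$ to $\cone(\psi)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
Let $T$ be distinguished. Choose a standard triangle $S$ and a square
$(\alpha,\beta)$ from $S$ to $T$ with $\alpha$ and $\beta$ invertible. By Lemma
\ref{ext} it extends to a chain map. Both complexes are acyclic, so this chain
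map is an isomorphism by the five lemma. Thus every distinguished triangle is
isomorphic to a standard one, and Lemma \ref{ext} gives (T3). The distinguished
triangles therefore form a triangulation containing $E$.

Any triangulation with identity translation functor contains $D_0$ and its
shifts, hence $D_1$ and $D_2$. If it contains $E$, it contains all standard
triangles. An exact triangle is determined by its first map, so the exact
triangles are then precisely those isomorphic to standard ones. This proves
uniqueness.
\end{proof}

\section{Proof of Theorem \ref{B}}\label{sec:B}

Say that an object $A$ of a triangulated category has \emph{property} (P) if,
for some exact triangle $A\xto{2}A\xto{i}C\to\Sigma A$, there is a map
$r\colon C\to A$ with
\[
ir=2\cdot1_C\qquad\text{and}\qquad ri=0 .
\]
By uniqueness of cones, the same then holds for every such triangle. Exact
functors preserve (P), and fully faithful exact functors also reflect it.

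\begin{lem}\label{zero}
If $A$ has property \textup{(P)} and there is an exact triangle
$A\xto{2}A\xto{2}A\to\Sigma A$, then $A=0$.
\end{lem}

\begin{proof}
Taking $i=2\cdot 1_A$ gives $2\cdot1_A=ir=2r=ri=0$. Applying $\Hom(A,-)$ to the
triangle shows that $\End(A)\xto{0}\End(A)\xto{0}\End(A)$ is exact. So
$\End(A)=0$.
\end{proof}

Let $\M$ be a stable model category, with zero object $0$. To verify (P) in
$\Ho\M$ we work in the homotopy category of arrows, where cones are functorial.
This device is classical; compare Keller \cite[\S6]{Kel}. We first recall the
textbook facts that we need.

The category $\N$ of arrows $X=(X_0\to X_1)$ in $\M$ is a model category with
componentwise weak equivalences and fibrations \cite[Theorem 5.1.3]{Hov}. Its
cofibrant objects are the cofibrations between cofibrant objects. Suspensions
and loops in $\N$ are computed componentwise, so $\N$ is stable, and $\Ho\N$ is
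additive \cite[\S7.1]{Hov}. Write $[-,-]$ for maps in either homotopy category.

The three functors $B\mapsto(B\to0)$, $X\mapsto X_1$ and $B\mapsto(0\to B)$
preserve fibrations and weak equivalences. Their left adjoints are
$X\mapsto X_0$, $B\mapsto(0\to B)$ and the cokernel, respectively. Deriving
these Quillen adjunctions gives bijections
\begin{align}
[X,(B\to0)]&\cong[X_0,B],\qquad \phi\mapsto\phi_0,\label{a0}\\
[(0\to B),X]&\cong[B,X_1],\qquad \phi\mapsto\phi_1,\label{a1}
\end{align}
and a left adjoint $\cof\colon\Ho\N\to\Ho\M$, the homotopy cofibre. The functors
$X\mapsto X_0$, $X\mapsto X_1$ and $\cof$ are adjoints, hence additive.

Finally, for $X=(f\colon A\to B)$ the functor $\cof$ sends the canonical map
$(0\to B)\to X$ to the second map of an exact triangle
$A\xto{f}B\to\cof X\to\Sigma A$. For cofibrant $X$ this map is the projection
$B\to B/A$, so this is just the definition of the exact triangles in $\Ho\M$.

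\begin{lem}\label{P}
Every object of a topological or algebraic triangulated category has property
\textup{(P)}.
\end{lem}

\begin{proof}
\emph{Topological case.} It suffices to treat a cofibrant and fibrant object
$A$ of $\M$. Choose a map $f\colon A\to A$ in $\M$ representing $2\cdot1_A$,
and let $X=(f\colon A\to A)$. Consider the canonical maps
\[
(0\to A)\xto{\ j\ }X\xto{\ p\ }(A\to0).
\]
Here $p$ is a fibration between fibrant objects, with fibre $j$. So $[X,-]$
takes this sequence to an exact sequence.

The endomorphism $e=(f,f)$ of $X$ factors in $\N$ as
\[
X\xto{(f,1)}(1\colon A\to A)\xto{(1,f)}X .
\]
The middle object has zero homotopy cofibre, so $\cof(e)=0$. Therefore the
element $\theta=2\cdot1_X-e$ of $[X,X]$ satisfies
\[
\theta_0=0,\qquad\theta_1=0,\qquad\cof(\theta)=2\cdot1_{\cof X}.
\]
Since $\theta_0=0$, we have $p\theta=0$ by \eqref{a0}. Hence $\theta=j\rho$ for
some $\rho\in[X,(0\to A)]$. Since $j_1=1_A$, we have $\rho_1=\theta_1=0$. Hence
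$\rho j=0$ by \eqref{a1}. Put $i=\cof(j)$ and $r=\cof(\rho)$. Then
$ir=\cof(\theta)=2\cdot 1_{\cof X}$ and $ri=\cof(\rho j)=0$, which is (P).

\emph{Algebraic case.} Here $2\cdot1_C=0$, so $r=0$ works. This is well known
(see \cite{Sch}), and we include the argument. Let $u\colon A\to I$ be an
admissible monomorphism into an injective object. The cone $C$ of $2\cdot1_A$
is the cokernel of $\binom{2}{u}\colon A\to A\oplus I$. Write
$(i,v)\colon A\oplus I\to C$ for the projection, so that $2i+vu=0$. The map
$(-u,2)\colon A\oplus I\to I$ kills $\binom{2}{u}$, so it induces
$w\colon C\to I$. Now $vw\circ(i,v)=(-vu,2v)=2\,(i,v)$. Thus $2\cdot1_C=vw$
factors through $I$ and vanishes in the stable category.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Every object $A$ of $\F(R)$ lies in an exact triangle
$A\xto{2}A\xto{2}A\to\Sigma A$. Every object of a topological or algebraic
triangulated category has property (P), by Lemma \ref{P}. Exact functors
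preserve both conditions. So every object in the image of an exact functor, in
either direction, satisfies both, and is zero by Lemma \ref{zero}.
\end{proof}

Applying Theorem \ref{B} to the identity functor shows that $\F(R)$ is neither
algebraic nor topological.

\end{document}
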